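\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\underline{\dim}}
\newcommand{\Gal}{\mathrm{Gal}(\overline{\QQ}/\QQ)}

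\begin{document}
\title[The rank in positive characteristic]{The representation-theoretic rank of quasi-quantum groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p>\dim H$, the representation-theoretic rank of a quasi-Hopf algebra $H$, and of its double, is shown to be $\dim H$ if $H$ is semisimple and zero otherwise. In particular, Kaplansky's fifth conjecture holds for $p>\dim H$.
\end{abstract}
\maketitle

\section{Introduction}

The trace of the square of the antipode of a finite dimensional Hopf algebra has a categorical meaning: by Majid \cite{maj}, it is the rank of two natural modules over the quantum double. Bulacu and Torrecillas \cite{bt} carried this over to a finite dimensional quasi-Hopf algebra $H$. Their main theorem reads
\begin{equation}\label{bt}
\rk(H)=\rk(D(H))=\Tr\bigl(h\mapsto S^{-2}(S(\beta)\alpha h\beta S(\alpha))\bigr)
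=\varepsilon(r)\lambda(S^{-1}(\alpha)\beta),
\end{equation}
where $r$ is a right integral, $\lambda$ is a left cointegral and $\lambda(r)=1$. Thus the rank is non-zero exactly when $H$ is semisimple and cosemisimple, which is also the condition for $D(H)$ to be semisimple \cite{hn,bc}. The formula does not give the value of a non-zero rank, and it does not say whether a semisimple $H$ can have rank zero.

For a Hopf algebra of dimension $d$ these questions belong to Kaplansky's fifth conjecture, which predicts that semisimplicity forces $S^2=\id$. Larson and Radford \cite{lr1,lr2} proved it in characteristic zero. In characteristic $p$, Etingof and Gelaki \cite{eg} proved it under the additional assumption of cosemisimplicity, by lifting to characteristic zero. Sommerh\"auser \cite{so} showed that this assumption is automatic for very large $p$, and \cite[Theorem 4.2]{eg} shows it for
\[
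p>d^{\varphi(d)/2}\qquad(d>2,\ \varphi\text{ the Euler function}).
\]
To our knowledge this bound has not been improved. Its proof uses the eigenvalues of $S^2$, and does not apply to quasi-Hopf algebras.

The lifting theorem of Etingof, Nikshych and Ostrik \cite{eno} determines the rank once it is known to be non-zero; the deduction is recorded in Proposition \ref{pr:twist}. The difficulty is the non-vanishing, because no lifting is available before it has been proved. (See \cite{gel} for recent work on this problem for fusion categories with two simple objects.) Our main result, Theorem \ref{th:main}, is that for every quasi-Hopf algebra $H$ over a field of characteristic $p>\dim H$,
\[
\rk(H)=\rk(D(H))=
\begin{cases}
\dim H&\text{if $H$ is semisimple,}\\
0&\text{otherwise.}
\end{cases}
\]
So semisimple implies cosemisimple in this range, and for Hopf algebras the bound $d^{\varphi(d)/2}$ is replaced by $d$. The implication fails for $p=d$, as the functions on $\ZZ/p$ show. We also settle the conjecture of \cite{bt} that a semisimple cosemisimple quasi-Hopf algebra is involutory. It is false as stated, but over an algebraically closed field it is true up to a twist.

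The method is to lift certain traces to characteristic zero, instead of lifting the category. In Section \ref{se:3} we show that the lifted Frobenius--Schur indicators of a central idempotent of the Grothendieck ring are periodic. Section \ref{se:4} contains a trace formula which is needed for the sharp bound. In Section \ref{se:5} we deduce that a fusion category of Frobenius--Perron dimension $d$ has non-zero global dimension if $p>d^2$, and already if $p>d$ when it is integral. Section \ref{se:6} returns to the rank. There we also treat all primes $p\nmid d$ for Hopf algebras with $S^4=\id$, by an independent argument.

Several ideas are borrowed. The indicators are those of Ng and Schauenburg \cite{ns}, and their reduction modulo an auxiliary prime comes from the proof of Cauchy's theorem in \cite{ksz}. The orbit counting in Section \ref{se:3} is the mechanism behind the Witt vectors of Dress and Siebeneicher \cite{ds}. Proposition \ref{pr:galois} is a counterpart of Ostrik's theorem \cite{o1} that in characteristic zero a formal codegree generates a Galois invariant ideal. As in \cite{eg}, the last step is an estimate for the norm of an algebraic integer.

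\section{Preliminaries}\label{se:2}

\subsection{Quasi-Hopf algebras}
Our conventions for a finite dimensional quasi-Hopf algebra $(H,\Delta,\varepsilon,\Phi,S,\alpha,\beta)$ over a field $k$ are those of \cite{bt}, with $\varepsilon(\alpha)=\varepsilon(\beta)=1$. One calls $H$ \emph{cosemisimple} if it has a left cointegral $\lambda$ with $\lambda(S^{-1}(\alpha)\beta)=1$, and \emph{involutory} if $S^2(h)=S(\beta)\alpha h\beta S(\alpha)$ for all $h$. We use cosemisimplicity only through the criterion stated after \eqref{bt}. By \cite{pan}, $H$ is semisimple if and only if $\varepsilon(r)\neq0$, so semisimplicity is unaffected by field extensions.

The dual $V^*$ of a module $V$ has the action $(h\phi)(v)=\phi(S(h)v)$, and
\[
\ev(\phi\ot v)=\phi(\alpha v),\qquad \coev(1)=\sum_i\beta v_i\ot v^i
\]
for dual bases $v_i$, $v^i$. A \emph{twist} is an invertible $F=F^1\ot F^2\in H\ot H$ with $(\varepsilon\ot\id)F=(\id\ot\varepsilon)F=1$. Write $F^{-1}=\bar F^1\ot\bar F^2$. The twisted quasi-Hopf algebra $H_F$ has the same algebra structure and antipode as $H$, an equivalent monoidal category of modules, and $\alpha_F=S(\bar F^1)\alpha\bar F^2$, $\beta_F=F^1\beta S(F^2)$.

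\subsection{Fusion categories and formal codegrees}\label{ss:fusion}
We refer to \cite{egno}. Let $\Cc$ be a fusion category, $I$ its set of simple objects, $R$ its Grothendieck ring and $D=\FP(\Cc)$. It is \emph{integral} if all $\FP(X)$ are integers. Its \emph{global dimension} is
\[
\dim\Cc=\sum_{X\in I}\Tr_X(j_X)\Tr_{X^*}((j_X^{-1})^*),\qquad \Tr_X(j)=\ev_{X^*}(j\ot1)\coev_X,
\]
where $j_X:X\to X^{**}$ are arbitrary isomorphisms. Each $\Tr_X(j_X)$ is non-zero.

Over an algebraically closed field of characteristic $\neq2$, $\Cc$ has a \emph{pivotalization} $\widetilde\Cc$; see \cite[Definition 7.21.9]{egno} and \cite[\S2.3.2]{gel}. This is a pivotal fusion category with two simple objects $X_\pm$ for each $X\in I$. We have $\FP(X_\pm)=\FP(X)$ and $\dim\widetilde\Cc=2\dim\Cc$. The element $\epsilon=\one_-$ is central in the Grothendieck ring, and $\epsilon X_\pm=X_\mp$.

Let $\tau:R\to\ZZ$ be the coefficient of $\one$. It is a trace, and $\tau(XY^*)=\delta_{X,Y}$ on $I$. The algebra $R\ot\overline\QQ$ is semisimple. Let $\psi$ run over its irreducible characters, with central idempotents $e_\psi$. The \emph{formal codegrees} are the algebraic integers $f_\psi$ such that
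\begin{equation}\label{codeg}
\tau=\sum_\psi f_\psi^{-1}\psi,\qquad \sum_{X\in I}\psi(X^*)X=f_\psi e_\psi,\qquad
c:=\sum_{X\in I}XX^*=\sum_\psi\psi(1)f_\psi e_\psi .
\end{equation}
These are the Schur relations, see \cite{o1}; they involve only the ring $R$. We have $\sigma(f_\psi)=f_{\sigma\psi}$ for $\sigma\in\Gal$. Multiplication by $c$ is positive definite of norm at most $D$, so every complex conjugate of $f_\psi$ lies in $(0,D]$.

Fix $\sigma$ and a positive integer $M$. By Chebotarev's theorem there are infinitely many primes $\ell$, all congruent modulo $M$, and primes $\mathfrak l\mid\ell$ of $\overline\QQ$, such that
\begin{equation}\label{cheb}
\psi(X^\ell)\equiv\psi(X)^\ell\equiv\sigma\psi(X)\pmod{\mathfrak l}\qquad\text{for all $\psi$ and all $X\in I$.}
\end{equation}
The first congruence holds because the eigenvalues of $X$ are algebraic integers. Note that a fixed algebraic number which vanishes modulo $\mathfrak l$ for infinitely many $\ell$ is zero.

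\subsection{Brauer traces}
Let $\FF$ be a field with $q$ elements, of characteristic $p$. Let $\Oo$ be its ring of Witt vectors and $K=\Oo[1/p]$. We fix an embedding $\overline\QQ\subset\overline K$ and the valuation $v$ on $\overline K$ with $v(p)=1$. The Teichm\"uller lift of $\lambda\in\overline\FF$ is denoted by $\tilde\lambda$. For an endomorphism $a$ of a finite dimensional space, $\Br(a)$ is the sum of the lifts of its eigenvalues. We have $\Br(ab)=\Br(ba)$, and $\Br(a)\in\Oo$ if $a$ is defined over $\FF$. The following is standard.

\begin{lemma}\label{le:br}
Let $N$ be a power of $p$, and let $a,a_i$ be square matrices over a finite extension of $\FF$.
\begin{itemize}
\item[i)] $\Tr(\hat a^N)\equiv\Br(a^N)\pmod{pN}$ for any lift $\hat a$ of $a$ to the Witt vectors.
\item[ii)] $\Br((\sum_ia_i)^N)\equiv\sum_{i_1,\dots,i_N}\Br(a_{i_1}\cdots a_{i_N})\pmod{pN}$.
\item[iii)] If $a$ acts on $\bigoplus_{i\in\ZZ/m}E_i$ with $aE_i\subset E_{i+1}$, where $m>1$ and $p\nmid m$, then $\Br(a)=0$.
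\end{itemize}
\end{lemma}
\begin{proof}
Expand $\Tr((\hat a+pb)^N)$ and group the words into cyclic orbits. A word with $j\geq1$ letters $pb$ has a stabilizer of order $p^i\leq j$. Its orbit contributes a multiple of $p^{j-i}N$, hence of $pN$. So in i) we may choose the lift. After extending the field, choose it conjugate to a triangular matrix with Teichm\"uller diagonal. Part ii) follows from the same grouping. A word with stabilizer of order $p^i$ is a $p^i$-th power, so by i) the trace of its lift is its Brauer trace modulo $p^{i+1}$, and its orbit has $N/p^i$ elements. In iii), $a$ is conjugate to $\xi a$ for a primitive $m$-th root of unity $\xi$.
\end{proof}

\subsection{The tube category}\label{ss:tube}
From here up to Theorem \ref{th:fusion}, $\Cc$ is a small strict pivotal fusion category over $\FF$, with $\Cc(X,X)=\FF$ for $X\in I$. We omit $\ot$ between objects and put $G=\bigoplus_{X\in I}X$. We shall enlarge $\FF$ three times; each resulting assumption survives further enlargement.

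A \emph{cell} is a morphism $f:YX\to X'Y'$, given together with these four objects. It can be pasted to cells $g:Y'U\to U'Y''$ and $h:ZX'\to X''Z'$:
\begin{align*}
f*g&=(1_{X'}\ot g)(f\ot1_U):\ Y(XU)\to(X'U')Y'',\\
h\bullet f&=(h\ot1_{Y'})(1_Z\ot f):\ (ZY)X\to X''(Z'Y').
\end{align*}
By the interchange law, a rectangular array of cells has a well defined composite, with $*$ along the rows and $\bullet$ along the columns. The \emph{mate} of $f$ is the cell
\[
f^\circ=(\ev_{X'}\ot1)(1\ot f\ot1)(1\ot\coev_X):\ X'^*Y\to Y'X^*.
\]
Mates exchange rows and columns: $(f*g)^\circ=g^\circ\bullet f^\circ$ and $(h\bullet f)^\circ=h^\circ*f^\circ$.

Ocneanu's \emph{tube category} $\Tt$ (see \cite{mu}) has the same objects as $\Cc$. The space $\Tt(X,X')$ is generated by classes $[f]$ of cells $f:YX\to X'Y$, linear in $f$, subject to
\begin{equation}\label{slide}
[(1\ot y)f]=[f(y\ot1)]\qquad(f:YX\to X'Y',\ y:Y'\to Y).
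\end{equation}
Thus $\Tt(X,X')=\bigoplus_{Y\in I}\Cc(YX,X'Y)$. Composition is $[h][f]=[h\bullet f]$, and $\Tt(\one,\one)=R\ot\FF$. The cells with $Y=\one$ give a functor $\Cc\to\Tt$. Hence $\Tt$-modules, that is, linear functors $A$ from $\Tt$ to finite dimensional spaces, are the same as modules over the finite dimensional algebra $T=\Tt(G,G)$. We enlarge $\FF$ so that $T$ is split.

The \emph{rotation} $\rho_{X,U}\in\Tt(XU,UX)$ is the class of $1_{UXU}$, with $Y=U$. By \eqref{slide} and the duality axioms, it has the inverse $[(1_X\ot\coev_U)(\ev_U\ot1_X)]$, with $Y=U^*$. For $f,g$ as above with $Y''=Y$,
\begin{equation}\label{rot}
\rho_{X',U'}[f*g]=[g*f]\rho_{X,U}.
\end{equation}
Indeed, this is \eqref{slide} for the cell $1_{U'}\ot f\ot1_U$ and $y=g$. In particular, rotations are natural for morphisms of $\Cc$, and $\theta_U=\rho_{\one,U}$ is natural for morphisms of $\Tt$. So $\theta$ acts on each simple module by a scalar in $\FF^\times$. On $X^n$ we write $\rho=\rho_{X^{n-1},X}$. Then $\rho^j$ is the class of the identity with $Y=X^j$, and $\rho^n=\theta$.

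The pivotal structure makes $A_0(X)=\Cc(\one,X)$ a $\Tt$-module: $[f]$ sends $x$ to the partial trace over $Y$ of $f(1_Y\ot x):Y\to X'Y$. This module is simple since $\dim A_0(G)=1$, and $\theta$ acts trivially on it since $\theta_\one=1$.

Finally, let $e$ be a central idempotent of $R_\Oo=R\ot\Oo$, with reduction $\sum\lambda_XX$ modulo $p$. We put $u=\bigoplus\lambda_X1_X\in\Cc(G,G)$ and $\hat e=\sum\tilde\lambda_XX$. As $e$ is central and $\hat e\equiv e\pmod p$,
\begin{equation}\label{ehat}
\hat e^{\,N}\equiv e\pmod{pN}\qquad\text{for every power $N$ of $p$.}
\end{equation}

\section{The periodicity of the indicators}\label{se:3}

For $n$ prime to $p$, define the \emph{lifted indicator}
\[
\nu_n(X)=\Br\bigl(\rho^{-1}\mid A_0(X^n)\bigr)\in\Oo .
\]
It is a sum of $\tau(X^n)$ roots of unity of order dividing $n$. By Lemma \ref{le:br} iii) the mixed words in $(X\oplus X')^n$ contribute nothing, so $\nu_n$ extends to a linear form on $R_\Oo$. In characteristic zero the indicators of a spherical fusion category are periodic in $n$, and the proof uses the semisimplicity of the center. Here we prove periodicity on central idempotents without it.

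A \emph{tile} is a cell $t:YX\to XY$. Let $\Ff$ be the free $\Oo$-module with basis $\langle t\rangle$ indexed by the tiles. Each simple $\Tt$-module $A$ gives two linear forms on $\Ff$,
\[
h_A\langle t\rangle=\Br([t]\mid A(X)),\qquad h_A^\circ\langle t\rangle=\Br([t^\circ]\mid A(Y)).
\]
Let $\mathcal L$ be the finite set of all these forms. Let $\Pi t$ be the composite of the $q\times q$ array filled with $t$, and extend $\Pi$ linearly to $\Ff$.

Call two tiles \emph{related} if they have the form $f*g$ and $g*f$, or the form $g\bullet f$ and $f\bullet g$. Each $h_A$ takes the same value on related tiles, by \eqref{rot} and $\Br(ab)=\Br(ba)$. Taking mates and applying $\Pi$ both preserve relatedness. Hence
\begin{equation}\label{related}
\phi(\Pi^r\langle t\rangle)=\phi(\Pi^r\langle t'\rangle)\qquad\text{for related $t,t'$ and all $\phi\in\mathcal L$, $r\geq0$.}
\end{equation}
For $j\geq1$, let $\Nn_j$ be the set of $x\in\Ff$ such that $\phi(\Pi^rx)\equiv0\pmod{p^j}$ for all $\phi\in\mathcal L$ and all large $r$. It is a $\Pi$-stable submodule. Let
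\[
\cl:\Ff\to HH_0(\Tt)=\Bigl(\bigoplus_X\Tt(X,X)\Bigr)\Big/\text{commutators}
\]
be the $\Oo$-linear map sending $\langle t\rangle$ to the class of $[t]$.

\begin{lemma}\label{le:div}
If $\cl(x)=0$ and $j\geq1$, then $\Pi^sx\in p\Ff+\Nn_j$ for some $s$.
\end{lemma}
\begin{proof}
The elements satisfying the conclusion form a submodule. The kernel of $\cl$ is generated by $p\Ff$, by differences of related tiles (these include \eqref{slide} and the commutators), and by the elements
\[
\langle\lambda t\rangle-\tilde\lambda\langle t\rangle\quad(\lambda\in\FF),\qquad \langle t_0+t_1\rangle-\langle t_0\rangle-\langle t_1\rangle,
\]
where $t_0,t_1:YX\to XY$. Differences of related tiles lie in $\Nn_j$ by \eqref{related}. So does $\langle\lambda t\rangle-\tilde\lambda\langle t\rangle$, because $\lambda^q=\lambda$.

Let $t=t_0+t_1$. A \emph{pattern} of size $N=q^r$ is a map $w:(\ZZ/N)^2\to\{0,1\}$. Let $t_w$ be the composite of the corresponding array of $t_0$'s and $t_1$'s. The morphism $[\Pi^rt]$ is the $N$-th power of the sum of the classes of the $2^N$ possible rows. Likewise $[(\Pi^rt)^\circ]$ is the $N$-th power of the sum of the classes of the mates of the possible columns. Lemma \ref{le:br} ii) therefore gives, for every $\phi\in\mathcal L$,
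\[
\phi(\Pi^r\langle t\rangle)\equiv\sum_{w\text{ of size }q^r}\phi\langle t_w\rangle\pmod{pq^r}.
\]
By \eqref{related}, the summand is constant on the orbits of the translation group $(\ZZ/N)^2$. Fix $s$ with $q^s\geq p^j$, and let $r\geq s$. If $w$ is not $q^s$-periodic in both directions, the size of its orbit is divisible by $q^s$. If it is, then $t_w=\Pi^{r-s}t_{w'}$ for the pattern $w'$ of size $q^s$ which it repeats. Thus
\[
\Pi^s\langle t\rangle-\sum_{w'\text{ of size }q^s}\langle t_{w'}\rangle\in\Nn_j .
\]
The two constant patterns give $\Pi^s\langle t_0\rangle$ and $\Pi^s\langle t_1\rangle$. Every other orbit has size divisible by $p$, so by \eqref{related} its sum lies in $p\Ff+\Nn_j$.
\end{proof}

We can now pass from relations among the $h_A$ to relations among the $h_A^\circ$. All limits are $p$-adic.

\begin{proposition}\label{pr:transfer}
Let $x\in\Ff$. If $h_A(\Pi^rx)\to0$ as $r\to\infty$ for all simple $A$, then $h_A^\circ(\Pi^rx)\to0$ for all simple $A$.
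\end{proposition}
\begin{proof}
We prove the following by induction on $j$, for all $x$ at once: if $p^j$ divides every $h_A(\Pi^rx)$ for large $r$, then $p^j$ divides every $h_A^\circ(\Pi^rx)$ for large $r$. This is trivial for $j=0$.

Let $j\geq1$, write $x=\sum a_i\langle t_i\rangle$, and take $N=q^r$ large. Let $\bar a_i\in\FF$ be the reduction of $a_i$, and consider
\[
y=\bigoplus_i\bar a_i\,[\,\underbrace{t_i*\dots*t_i}_N\,]\in\Tt(Z,Z),
\]
where $Z$ is the corresponding direct sum of objects. Since $\bar a_i^N=\bar a_i$, the class of $y^N$ is $\cl(\Pi^rx)$. Moreover $\Tr(y\mid A(Z))^N=\Tr(y^N\mid A(Z))$ is the reduction of $h_A(\Pi^rx)$, which is zero. So $y$ has trace zero on all simple modules of the split algebra $\Tt(Z,Z)$. Hence it is congruent modulo commutators to an element $y_0$ of the radical. In characteristic $p$ it follows that $y^N\equiv y_0^N$ modulo commutators. The nilpotency index of this radical is at most $\dim T$, whatever $Z$ is. Therefore $\cl(\Pi^rx)=0$ for large $r$.

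By Lemma \ref{le:div}, $\Pi^sx=px'+x''$ for some $s$, some $x'\in\Ff$ and some $x''\in\Nn_j$. Then $x'$ satisfies the hypothesis for $j-1$. It therefore satisfies the conclusion for $j-1$, and this gives the conclusion for $x$ and $j$.
\end{proof}

\begin{proposition}\label{pr:period}
Let $e$ be a central idempotent of $R_\Oo$. If $n,n'$ are positive integers prime to $p$ and $n\equiv n'\pmod{q-1}$, then $\nu_n(e)=\nu_{n'}(e)$.
\end{proposition}
\begin{proof}
Consider the tile $t_n=1_{G^n}\ot u$, with $X=G$ and $Y=G^n$, and let $N=q^r$. A row of $N$ copies of $t_n$ is $1_{G^n}\ot u^{\ot N}$, whose class is $\rho^nu^{\ot N}\in\Tt(G^N,G^N)$. Since $u^N=u$, we get $[\Pi^rt_n]=\theta^nu^{\ot N}$. As $\theta^{q-1}=1$ on simple modules,
\begin{equation}\label{hor}
h_A(\Pi^r\langle t_n\rangle)=h_A(\Pi^r\langle t_{n'}\rangle)\qquad\text{for all simple $A$ and all $r$.}
\end{equation}

A column of $N$ copies of $t_n$ is $1_G\ot u'$, where $u'=(1_{G^{n-1}}\ot u)^{\ot N}$. Its mate has class $u'\rho^{-1}\in\Tt(G^{nN},G^{nN})$. Hence
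\[
h^\circ_{A_0}(\Pi^r\langle t_n\rangle)=\Br\bigl((u'\rho^{-1})^N\mid A_0(G^{nN})\bigr).
\]
Decompose $G^{nN}$ according to the words of length $nN$ in $I$. The operator $(u'\rho^{-1})^N$ rotates these words by $N$ places, in orbits whose sizes divide $n$. By Lemma \ref{le:br} iii), only the words $W^n$ with $W=X_1\cdots X_N$ contribute. Because $n$ is prime to $N$, the positions $n,2n,\dots,Nn$ represent every residue modulo $N$ once. So $u'$ acts on every rotation of $W^n$ by the scalar $\lambda_W=\lambda_{X_1}\cdots\lambda_{X_N}$. Since $\lambda_W^N=\lambda_W$, the contribution of $W^n$ is $\tilde\lambda_W\nu_n(W)$. Summing over $W$ gives
\[
h^\circ_{A_0}(\Pi^r\langle t_n\rangle)=\nu_n(\hat e^{\,N}),
\]
which tends to $\nu_n(e)$ by \eqref{ehat}. In view of \eqref{hor}, it remains to apply Proposition \ref{pr:transfer} to $\langle t_n\rangle-\langle t_{n'}\rangle$.
\end{proof}

\section{The trace formula for rotations}\label{se:4}

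Section \ref{se:3} suffices for a quadratic bound on $p$. For the linear bound we need the Brauer traces of rotations on a second $\Tt$-module. We obtain them by computing one lattice sum with two different transfer matrices, a familiar device of statistical mechanics.

For objects $V,U$ put
\[
Q(V,U)=\bigoplus_{Y\in I}\Cc(Y,VYU).
\]
As in \eqref{slide}, any $x:Y\to VYU$ has a class $[x]$ in this space, and $[(1\ot y\ot1)x]=[xy]$ for $x:Y\to VY'U$ and $y:Y'\to Y$. The spaces $E(V)=Q(V,\one)=\Tt(\one,V)$ form a $\Tt$-module, with a commuting right action of $R$ given by $[x]\cdot X=[x\ot1_X]$. Symmetrically, $Q(\one,U)$ is a left $R$-module.

For $Y,Y'\in I$ choose bases of $\Cc(Y,VY')$ and of $\Cc(Y,Y'U)$. Call their elements \emph{$V$-edges} $a$ and \emph{$U$-edges} $b$ from $Y$ to $Y'$. A path of edges defines a morphism, each edge being applied to the middle factor produced by the previous one. By semisimplicity, the closed paths with $n$ $V$-edges and $N$ $U$-edges, in any prescribed order, form a basis of $Q(V^n,U^N)$. The order is changed by formulas
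\begin{equation}\label{kappa}
(b,a)=\sum_{a',b'}\kappa(b,a;a',b')\,(a',b').
\end{equation}
We set $\kappa=0$ unless $(b,a)$ and $(a',b')$ are paths with the same ends. For a closed path $x$, the defining relation of the classes gives
\begin{equation}\label{shift}
[x\ot1_U]=(b,x')\ \text{ if }x=(x',b),\qquad [1_V\ot x]=(a,x')\ \text{ if }x=(x',a).
\end{equation}
In particular, $\rho$ acts on $E(V^n)$ by $(a_1,\dots,a_n)\mapsto(a_n,a_1,\dots,a_{n-1})$.

By \eqref{shift}, the operator $\vartheta[x]=[x\ot1_U]$ on $Q(V,U)$ has the inverse $[x]\mapsto[1_V\ot x]$. The first is visibly natural in $V$ and the second in $U$, so $\vartheta$ is natural in both. We enlarge $\FF$ so that it contains the eigenvalues of $\vartheta$ for $V,U\in I$. Then, for $n\in\ZZ$,
\[
\Theta_n(V,U)=\Br(\vartheta^n\mid Q(V,U))\in\ZZ[\mu_{q-1}]
\]
extends to a bilinear form on $R_\Oo$. Here $\mu_{q-1}$ is the group of $(q-1)$-th roots of unity.

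\begin{proposition}\label{pr:trace}
Let $e$ be a central idempotent of $R_\Oo$ and let $n\geq1$ be prime to $p$. Then, for every object $V$,
\[
\Br(\rho\mid E(V^n)e)=\Theta_n(V,e).
\]
\end{proposition}
\begin{proof}
Take $U=G$, and choose each $U$-edge with values in a single summand $X$ of $G$, called its colour. Then $\kappa(b,a;a',b')=0$ unless $b$ and $b'$ have the same colour. Choose $\xi_X\in\overline\FF$ with $\xi_X^n=\lambda_X$. Put $\omega(b,a;a',b')=\xi_X\kappa(b,a;a',b')$, where $X$ is the colour of $b$.

Let $x=(a_1,\dots,a_n)$ be a closed path based at $Y$. Write $1_{YX}=\sum_bb\bar b$, where $b$ runs over the edges of colour $X$ ending at $Y$ and $\bar b$ are the dual projections. Then $[x]\cdot X=\sum_b[(1\ot\bar b)(x\ot1_X)b]$, and $(x\ot1_X)b$ is the path $(b,a_1,\dots,a_n)$. Applying \eqref{kappa} $n$ times, we find that $e$ acts on $E(V^n)$ by
\[
M(a_1,\dots,a_n)=\sum_{a_i',\,b_i}\ \prod_{i\in\ZZ/n}\omega(b_i,a_i;a_i',b_{i+1})\ (a_1',\dots,a_n').
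\]

Next let $N=q^r\equiv1\pmod n$, and define on $Q(V,G^N)\ot\overline\FF$ the operator
\[
\eta(b_1,\dots,b_N,a)=\sum_{a',b'}\omega(b_N,a;a',b')\,(b',b_1,\dots,b_{N-1},a').
\]
With $\kappa$ in place of $\omega$, this is $[x]\mapsto[x\ot1_G]$ by \eqref{kappa} and \eqref{shift}, and its $N$-th power is $\vartheta$. In $N$ steps each of the $N$ colours contributes its factor $\xi_X$ once. Hence $\eta^{nN}=u^{\ot N}\vartheta^n$ and
\[
\Br(\eta^{nN})=\Theta_n(V,\hat e^{\,N}).
\]

Replace $\omega$ by $\tilde\omega$ to obtain lifts $\hat M$ and $\hat\eta$, and lift $\rho$ as a permutation matrix. Then
\[
\Tr(\hat\eta^{nN})=\sum_{a_l,\,b_l}\ \prod_{l\in\ZZ/nN}\tilde\omega(b_l,a_l;a_{l+1},b_{l+N})=\Tr(\rho\hat M^N).
\]
The first equality holds because the $U$-edge created at step $l$ is used at step $l+N$. For the second, write $l=j+Ni$ with $0\leq j<N$ and $i\in\ZZ/n$. The factors with fixed $j$ form one copy of $\hat M$. The $V$-edge created at $(N-1,i)$ is used at $(0,i+1)$, which accounts for $\rho$.

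The matrix $\hat M$ commutes with $\rho$, and $\rho^N=\rho$, so $\rho\hat M^N=(\rho\hat M)^N$. Also $(\rho M)^N=\rho M$, since $M$ is idempotent. Applying Lemma \ref{le:br} i) to both sides gives
\[
\Br(\rho M)\equiv\Theta_n(V,\hat e^{\,N})\pmod{pN}.
\]
Now let $N$ tend to infinity and use \eqref{ehat}.
\end{proof}

For $n=q-1$, the number $\Theta_n(V,U)=\dim Q(V,U)$ is the trace of $y\mapsto VyU$ on $R$, namely $\sum_\psi\psi(V)\psi(U)$. Since $\rho^n=1$ on $E(V^n)$, the proposition yields
\begin{equation}\label{cyclo}
\sum_\psi\psi(x)\psi(e)\in\ZZ[\mu_{q-1}]\qquad\text{for all }x\in R.
\end{equation}

Suppose now that $\Cc$ is integral and $p\nmid D$. Then $e_0=D^{-1}\sum_X\FP(X)X$ is a central idempotent of $R_\Oo$. Put $z(V)=\dim E(V)e_0$, and extend $z$ linearly. The rotations show that $z(VV')=z(V'V)$. So $z=\sum_\psi m_\psi\psi$ for some algebraic numbers $m_\psi$.

\begin{proposition}\label{pr:z}
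Assume that $\Cc$ is integral and $p\nmid D$.
\begin{itemize}
\item[i)] The $m_\psi$ are rational, and $m_{\sigma\psi}=m_\psi$ for all $\sigma\in\Gal$.
\item[ii)] $z(\one)=1$, and $z(e)$ is a positive rational number for every non-zero central idempotent $e$ of $R_\Oo$.
\end{itemize}
\end{proposition}
\begin{proof}
Proposition \ref{pr:trace} for $n=1$ gives $\Theta_1(V,e_0)=z(V)\in\ZZ$. The coefficients of $e_0$ are rational, so Galois conjugation gives
\begin{equation}\label{zn}
\Theta_n(V,e_0)=z(V)\qquad\text{for all $n\in\ZZ$ prime to $q-1$.}
\end{equation}

i) Take a large $\ell$ as in \eqref{cheb}. By \eqref{zn} and Proposition \ref{pr:trace}, $z(X)$ is a sum of $z(X^\ell)$ roots of unity of order dividing $\ell$. Hence
\[
z(X)\equiv z(X^\ell)\equiv\sum_\psi m_\psi\,\sigma\psi(X)\pmod{\mathfrak l}.
\]
As $\ell$ varies we obtain $z=\sum m_\psi\,\sigma\psi$, that is, $m_{\sigma\psi}=m_\psi$. On the other hand $m_{\sigma\psi}=\sigma(m_\psi)$, because $z$ has integer values on $R$.

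ii) The space $E(\one)e_0=(R\ot\FF)e_0$ has dimension one. Reversing the tensor product of $\Cc$ exchanges the two variables of $Q$ and inverts $\vartheta$. So Proposition \ref{pr:trace} for the reversed category gives $\Theta_{-1}(e,U)=\dim eQ(\one,U)$. By \eqref{zn},
\[
z(e)=\Theta_{-1}(e,e_0)=\frac1D\sum_{X\in I}\FP(X)\dim eQ(\one,X).
\]
All terms are non-negative, and the term $X=\one$ is positive.
\end{proof}

\section{The global dimension}\label{se:5}

If the global dimension vanishes, then some formal codegree is divisible by one prime above $p$. By itself this bounds $p$ only by a norm, which may be exponentially large. We shall see that the codegree is divisible by all primes above $p$.

Let $K(\psi)$ be the field generated over $K$ by the values of $\psi$. We enlarge $\FF$ so that every extension $K(\psi)/K$ is totally ramified.

\begin{lemma}\label{le:diff}
Let $B$ be the set of conjugates of $\psi$ over $K$, and $b=|B|$. If $v(f_\psi)<1$, then $v(f_\psi)=1-1/b$, $p\nmid b$, and $e_B=\sum_{\chi\in B}e_\chi$ belongs to $R_\Oo$.
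\end{lemma}
\begin{proof}
Let $\mathfrak D$ be the different of $L=K(\psi)$ over $K$. Then $v(\mathfrak D)\geq1-1/b$, with equality if and only if $p\nmid b$ \cite[III, \S6]{se}. For $y\in\mathfrak D^{-1}$, the element
\[
x_y=\sum_{X\in I}\Tr_{L/K}(y\psi(X^*))X=\sum_{\iota:L\to\overline K}\iota(yf_\psi)\,e_{\iota\psi}
\]
lies in $R_\Oo$, so its eigenvalue $yf_\psi$ is integral. Thus $v(f_\psi)\geq v(\mathfrak D)\geq1-1/b$. Since $v(f_\psi)\in\frac1b\ZZ$ and $v(f_\psi)<1$, both inequalities are equalities. We may therefore take $y=f_\psi^{-1}$, and then $x_y=e_B$.
\end{proof}

\begin{proposition}\label{pr:galois}
Suppose that $p\nmid\chi(1)$ and $v(f_\chi)=0$. Then $v(\sigma f_\chi)=0$ for all $\sigma\in\Gal$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:diff}, $e_\chi\in R_\Oo$. Take primes $\ell\neq p$ as in \eqref{cheb}, all congruent modulo $q-1$. By Proposition \ref{pr:period}, the algebraic number $\nu=\nu_\ell(e_\chi)\in\Oo$ does not depend on $\ell$. For large $\ell$ and $X\in I$ we have
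\[
\nu_\ell(X)\equiv\tau(X^\ell)\equiv\sum_\psi f_\psi^{-1}\,\sigma\psi(X)\pmod{\mathfrak l}.
\]
The coefficients of $e_\chi$ are $\mathfrak l$-integral for large $\ell$. By linearity, $\nu\equiv\chi(1)/f_{\sigma^{-1}\chi}$ modulo $\mathfrak l$. This holds for infinitely many $\ell$, so
\[
\chi(1)/f_{\sigma^{-1}\chi}=\nu\in\Oo .
\]
Hence $v(\sigma^{-1}f_\chi)=0$, and $\sigma$ was arbitrary.
\end{proof}

\begin{theorem}\label{th:fusion}
Let $\mathcal A$ be a fusion category over an algebraically closed field $k$ of characteristic $p$, and $d=\FP(\mathcal A)$. Suppose that $p>d^2$, or that $\mathcal A$ is integral and $p>d$. Then $\dim\mathcal A\neq0$.
\end{theorem}
\begin{proof}
Suppose that $\dim\mathcal A=0$. Then $d\geq2$, so $p$ is odd. Let $R$ be the Grothendieck ring of $\widetilde{\mathcal A}$, so that $D=2d$. Since $\psi(1)^2\leq D<p^2$, no $\psi(1)$ is divisible by $p$. The pivotal dimension is a ring map $R\to k$ which sends $c$ to $2\dim\mathcal A=0$. So $p$ divides the determinant of multiplication by $c$. By \eqref{codeg}, $v(f_\psi)>0$ for some $\psi$. Choose $\psi$ for which $\delta=v(f_\psi)$ is positive and as small as possible.

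The associativity, duality and pivotal structure of $\widetilde{\mathcal A}$, with the necessary inverses, are given by finitely many scalars subject to polynomial equations over $\FF_p$. By the Nullstellensatz these equations have a solution in a finite field. So $R$ is also the Grothendieck ring of a category $\Cc$ as in \S\ref{ss:tube}, and the preceding results apply to it.

By Proposition \ref{pr:galois}, every conjugate of $f_\psi$ has positive valuation, hence valuation at least $\delta$. Let $\pm1$ be the scalar by which $\epsilon$ acts in the representation $\psi$. By \eqref{codeg}, $f_\psi e_\psi=(1\pm\epsilon)y$, where the coefficients of $y$ are algebraic integers. So $f_\psi/2$ is an eigenvalue of $y$, hence an algebraic integer. Its complex conjugates lie in $(0,d]$. Taking its norm gives
\[
p^\delta\leq d .
\]
Lemma \ref{le:diff} shows that $\delta\geq1/2$. This is a contradiction if $p>d^2$.

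Now let $\mathcal A$ be integral and $p>d$. Then $\delta<1$. By Lemma \ref{le:diff}, $e=e_B\in R_\Oo$ and $p\nmid b$. Put $m=m_\psi$. By Proposition \ref{pr:z}, $z(e)=mb\,\psi(1)$ is positive. It also lies in $\Oo$, so $m>0$ and $v(m)\geq0$. We have $E(\epsilon)=0$, because $\epsilon$ fixes no simple object. As $(1\pm\epsilon)/2-e$ is a central idempotent of $R_\Oo$, we get
\[
mb\leq z(e)\leq z\bigl((1\pm\epsilon)/2\bigr)=1/2 .
\]
Consider
\[
\zeta=\sum_{X\in I}z(X^*)X=\sum_\chi m_\chi f_\chi e_\chi\in R,\qquad s=m\sum_{\chi\in B}f_\chi .
\]
The number $s$ is a sum of eigenvalues of $\zeta$, hence an algebraic integer. Its complex conjugates are positive and at most $mbD\leq d$. All its conjugates have positive valuation. By \eqref{cyclo} for $x=\zeta$, the number $\psi(1)^2s$ lies in $\QQ(\mu_{q-1})$, and $p$ is unramified in this field. Therefore $s/p$ is an algebraic integer whose conjugates all lie in $(0,d/p]\subset(0,1)$. This is impossible.
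\end{proof}

\section{The representation-theoretic rank}\label{se:6}

\subsection{The rank of a quasi-Hopf algebra}
Let $H$ be a semisimple quasi-Hopf algebra over an algebraically closed field. Its finite dimensional modules form an integral fusion category $\mathcal A_H$ with $\FP(V)=\dim V$, so that $\FP(\mathcal A_H)=\dim H$. The next lemma is well known for Hopf algebras.

\begin{lemma}\label{le:rank}
For such $H$ we have $\rk(H)=\dim\mathcal A_H$.
\end{lemma}
\begin{proof}
Since $V\cong V^{**}$ for all simple $V$, there is an invertible $g\in H$ with $S^2(h)=ghg^{-1}$. Let $j_V:V\to V^{**}$ be given by the action of $g$. Then $(j_V^{-1})^*$ is given by the action of $S^{-1}(g^{-1})$ on $V^*$. In terms of ordinary traces,
\begin{align*}
\Tr_V(j_V)&=\Tr(S(\alpha)g\beta\mid V),\\
\Tr_{V^*}((j_V^{-1})^*)&=\Tr(S(\beta)g^{-1}S^2(\alpha)\mid V)=\Tr(S(\beta)\alpha g^{-1}\mid V).
\end{align*}
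The product of these two numbers is the trace of $h\mapsto g^{-1}S(\beta)\alpha h\beta S(\alpha)g$ on the block $\mathrm{End}(V)$ of $H$. Sum over $V$ and use \eqref{bt}.
\end{proof}

The first assertion below is a direct consequence of \cite{eno}. The relation between involutory quasi-Hopf algebras and pivotal structures was studied in \cite{bct}.

\begin{proposition}\label{pr:twist}
Let $k$ be algebraically closed and $\rk(H)\neq0$. Then $\rk(H)=\dim H$, and $H_F$ is involutory for some twist $F$.
\end{proposition}
\begin{proof}
By \eqref{bt}, $H$ is semisimple. We claim that $\mathcal A_H$ has a pivotal structure $j$ with $\Tr_V(j_V)=\dim V$. In characteristic zero, every integral fusion category has a pivotal structure whose dimensions are the Frobenius--Perron dimensions \cite[Propositions 8.23 and 8.24]{eno}.

In characteristic $p$, a fusion category of non-zero global dimension lifts to the Witt vectors $W(k)$, with the same fusion rules \cite[Theorem 9.3]{eno}. Take the above pivotal structure on the geometric generic fibre of the lift. For simple $X$, write $j_X=c_Xj'_X$, where $c_X$ is a scalar and $j_X'$ is an isomorphism over $W(k)$. If $Z$ occurs in $X\ot Y$, the automorphism $f\mapsto(j_X'\ot j_Y')^{-1}f^{**}j_Z'$ of the free $W(k)$-module $\mathrm{Hom}(Z,X\ot Y)$ is the scalar $c_Xc_Y/c_Z$. So the valuations satisfy $v(c_Z)=v(c_X)+v(c_Y)$. They form a finite set closed under addition, so they all vanish. Thus $j$ can be reduced to $k$, and the claim follows.

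Lemma \ref{le:rank} now gives $\rk(H)=\sum_V(\dim V)^2=\dim H$. Let $g\in H$ be the element defining $j$. Then $S^2(h)=ghg^{-1}$, and $S(g)=g^{-1}$ because $j_{V^*}=(j_V^*)^{-1}$. For simple $V$, consider on $V\ot V^*$ the following two pairs, each made of a vector and a linear form:
\[
\Bigl(\sum_i\beta v_i\ot v^i,\ \ x\ot\phi\mapsto\phi(S(\alpha)gx)\Bigr),\qquad
\Bigl(\sum_iv_i\ot v^i,\ \ x\ot\phi\mapsto\phi(x)\Bigr).
\]
In both pairs the form takes on the vector the value $\dim V=\Tr_V(j_V)\neq0$. So some linear automorphism $F_V$ carries the first pair to the second. For the trivial module it is the identity. Let $F\in H\ot H$ act as $F_V$ on each $V\ot V^*$, and as the identity on all other simple $H\ot H$-modules. Then $F$ is a twist, and the defining property of $F_V$ says that $\beta_F=1$ and $S(\alpha_F)g=1$. Hence $\alpha_F=g$ and
\[
S(\beta_F)\alpha_Fh\beta_FS(\alpha_F)=ghg^{-1}=S^2(h).\qedhere
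\]
\end{proof}

\begin{remark}
The twist cannot be omitted. Let $H$ be the group algebra of the symmetric group $S_3$, in characteristic $\neq2,3$, and let $V$ be its two dimensional simple module. Construct $F$ as above from an automorphism of $V\ot V^*$ sending $v_1\ot v^1+v_2\ot v^2$ to $v_1\ot v^1$, with the identity on all other simple $H\ot H$-modules. Then $\beta_F$ has rank one on $V$, so $h\mapsto S(\beta_F)\alpha_Fh\beta_FS(\alpha_F)$ is not bijective. Thus $H_F$ is not involutory. But $\rk(H_F)=6$ by Lemma \ref{le:rank}, so $H_F$ is semisimple and cosemisimple. This disproves the last equivalence conjectured in the final remark of \cite{bt}.
\end{remark}

\begin{theorem}\label{th:main}
Let $H$ be a finite dimensional quasi-Hopf algebra over a field $k$ of characteristic zero or $p>\dim H$. The following are equivalent:
\begin{itemize}
\item[i)] $H$ is semisimple;
\item[ii)] $H$ is semisimple and cosemisimple;
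\item[iii)] $\rk(H)=\rk(D(H))=\dim H$;
\item[iv)] some twist of $H\ot\overline k$ is involutory.
\end{itemize}
If they fail, then $\rk(H)=\rk(D(H))=0$.
\end{theorem}
\begin{proof}
The rank and semisimplicity are unaffected by field extensions, and ii) means that the rank is non-zero. So we may assume $k=\overline k$. Suppose that i) holds. Then $\dim\mathcal A_H\neq0$, by Theorem \ref{th:fusion} in characteristic $p$, and because global dimensions never vanish in characteristic zero \cite[Theorem 2.3]{eno}. Lemma \ref{le:rank} gives ii). By Proposition \ref{pr:twist}, ii) implies iii) and iv). Under iii) or iv), $H$ or one of its twists has rank $\dim H\neq0$, so the algebra $H$ is semisimple by \eqref{bt}. The last assertion also follows from \eqref{bt}.
\end{proof}

\subsection{The rank of a Hopf algebra}
A finite dimensional Hopf algebra is semisimple and cosemisimple if and only if $\Tr(S^2)\neq0$ \cite{r2}. In that case $S^2=\id$, over any field \cite[Theorem 3.1]{eg}. Applying Theorem \ref{th:main} to $H$ and $H^*$ gives the following.

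\begin{corollary}
For a Hopf algebra $H$ over a field of characteristic $p>\dim H$, semisimplicity, cosemisimplicity and the identity $S^2=\id$ are equivalent.
\end{corollary}

For smaller primes we can show that $S^4$ is the only obstruction. The proof counts trivial summands of a cyclic permutation, as is done for Ostrik's Frobenius functor \cite{o2} in the symmetric case. We use two formulas of Radford \cite{r1,r2}. If $H$ is semisimple, $\Lambda$ is its integral with $\varepsilon(\Lambda)=1$ and $g\in H$ is its distinguished group-like element, then
\begin{equation}\label{radford}
S^4(h)=ghg^{-1},\qquad \Lambda_2\ot\Lambda_1=\Lambda_1\ot S^2(\Lambda_2)g .
\end{equation}
Recall that $g=1$ if and only if $H^*$ is unimodular.

\begin{theorem}\label{th:s4}
Let $H$ be a semisimple Hopf algebra over a field of characteristic $p\nmid\dim H$. If $S^4=\id$, in particular if $H^*$ is unimodular, then $H$ is cosemisimple, $S^2=\id$ and $\rk(H)=\dim H$.
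\end{theorem}
\begin{proof}
It suffices to show that $\Tr(S^2)\neq0$, and we may assume $k=\overline k$. If $p=2$, then $S^2$ is unipotent and its trace is $\dim H$. Let $p$ be odd. The smash product of $H$ by $\ZZ/2$, acting through $S^2$, satisfies the same hypotheses, and the trace for it is $2\Tr(S^2)$. So we may assume that $S^2$ is conjugation by a group-like element $a$ with $a^2=1$. Put $d=\dim H$.

By \eqref{radford}, $g$ is central, and both $P=\Lambda_1\ot S^2(\Lambda_2)$ and $P(1\ot g)$ are idempotents. Hence $P(1\ot g)=P$. Applying a right integral of $H^*$ to the first factor gives $g=1$. For odd $n$, consider the idempotent
\[
P_n=\Lambda_1\ot S^2(\Lambda_2)\ot\Lambda_3\ot S^2(\Lambda_4)\ot\dots\ot\Lambda_n\in H^{\ot n}.
\]
By \eqref{radford}, $S^4=\id$ and $S^2(\Lambda)=\Lambda$, it is invariant under cyclic permutation of the factors. Let $n=p^r$ with $r\geq1$. For an $H$-module $V$, the space $J_n(V)=P_nV^{\ot n}$ is a direct summand of the permutation $\ZZ/n$-module $V^{\ot n}$. Transitive permutation modules of a $p$-group are indecomposable in characteristic $p$, so $J_n(V)$ is itself a permutation module. Its dimension is $\tau(V^n)$, because $S^2$ is inner.

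Let $t(V)$ be the number of trivial summands of $J_p(V)$. Then $t(V)\equiv\tau(V^p)$ modulo $p$, and $t(k)=1$. The function $t$ is additive, since the mixed words in $(V\oplus V')^{\ot p}$ are permuted freely.

Put $m=n/p$. As $m$ is odd and $S^2$ is inner, the restriction of $J_n(H)$ to the subgroup of order $p$ is isomorphic to $J_p(H^{\ot m})$. The module $H^{\ot m}$ is free of rank $d^{m-1}$. So a permutation basis of $J_n(H)$ has $d^{n-1}$ elements, of which $d^{m-1}t(H)$ are fixed by that subgroup. The others lie in free $\ZZ/n$-orbits. Hence
\[
d^{m-1}t(H)\equiv d^{n-1}\equiv d^{m-1}\pmod n,
\]
the last congruence by Euler's theorem. Since $r$ is arbitrary and $p\nmid d$, we get $t(H)=1$. Therefore $t(X)=0$ for every non-trivial simple module $X$.

Thus $\tau(X^p)\equiv\tau(X)\pmod p$ for all simple $X$. As $\tau$ is a trace, $\tau(x^p)=\tau(x)^p$ for all $x\in R\ot k$, where $R$ is the Grothendieck ring of $\mathcal A_H$. So $\tau$ vanishes on nilpotent elements. The form $\tau(xy)$ is non-degenerate, so $R\ot k$ has zero radical. Finally, $\chi(X)=\Tr(a\mid X)$ defines an algebra map $R\ot k\to k$. The non-zero element $\Omega=\sum_X\chi(X^*)X$ satisfies $x\Omega=\Omega x=\chi(x)\Omega$ for all $x$. The ideal it spans is not nilpotent, so
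\[
0\neq\chi(\Omega)=\sum_X\Tr(a\mid X)\Tr(a^{-1}\mid X)=\Tr(S^2).\qedhere
\]
\end{proof}

\begin{remark}
For semisimple $H$, the equality $\rk(H)=\dim H$ also holds when $p\mid\dim H$: both sides vanish, by Proposition \ref{pr:twist}. We have not proved it when $p<\dim H$ and $p\nmid\dim H$, except in the case covered by Theorem \ref{th:s4}. Nor do we prove Kaplansky's conjecture when $p\mid\dim H$.
\end{remark}

\end{document}
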